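\documentclass{article}

\title{A short proof of the $L^2$ polynomial ergodic theorem\\ over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bsig}{\boldsymbol{\sigma}}
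\newcommand{\brho}{\boldsymbol{\rho}}

\begin{document}

\maketitle

\begin{abstract}
L\^e and Lott showed that polynomial ergodic averages for commuting, measure-preserving
$\F_q[t]$-actions obey a uniform oscillation inequality on $L^2$, and hence converge almost
everywhere. Their argument uses the circle method and the Weyl estimate of L\^e--Liu--Wooley.
We prove the same theorem without either. Using only the Cauchy--Schwarz inequality and linear
algebra, we show that a polynomial phase with a large mean is periodic, in every characteristic.
This lets us write the averages exactly as a rapidly convergent sum of monotone sequences of
projections. The only theorem we quote is Doob's maximal inequality.
\end{abstract}

\tableofcontents

\section{Introduction}

The study of pointwise convergence along polynomial orbits begins with the following theorem
\cite{Bou88,Bou89}.

\begin{thm}[Bourgain]
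If $T$ is an invertible measure-preserving transformation of a probability space, $P$ is a
polynomial with integer coefficients and $g\in L^2$, then the averages
$N^{-1}\sum_{n=1}^N g(T^{P(n)}x)$ converge for almost every $x$.
\end{thm}

L\^e and Lott \cite{LL} recently found its counterpart over $\F_q[t]$, where $q$ is a power of a
prime $p$. By a measure-preserving $\F_q[t]$-action on $(X,\mu)$ we mean a homomorphism
$a\mapsto T_a$ from the additive group of $\F_q[t]$ to the group of invertible measure-preserving
maps of $X$. Two actions commute when each map of the first commutes with each map of the second.
The purpose of this paper is to give a simpler proof of their main result.

\begin{thm}[L\^e--Lott]\label{thm:main}
Consider commuting measure-preserving $\F_q[t]$-actions $T^{(1)},\ldots,T^{(\ell)}$ on a
$\sigma$-finite space $(X,\mu)$ and polynomials $P_1,\ldots,P_\ell\in\F_q[t][u]$ of degree at most
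$R\geq1$ in $u$. Put
\[
A_ng(x):=q^{-n}\sum_{\deg f<n}g\big(T^{(1)}_{P_1(f)}\cdots T^{(\ell)}_{P_\ell(f)}x\big).
\]
There are constants $C_1,C_2$, depending only on $q$ and $R$, such that every $g\in L^2(X)$ has
the following properties.
\begin{enumerate}[label=(\arabic*)]
\item For every finite sequence of positive integers $n_1<\cdots<n_J$,
\[
\Bigg(\int_X\sum_{j=1}^{J-1}\max_{n_j\le n<n_{j+1}}|A_ng-A_{n_{j+1}}g|^2\,d\mu\Bigg)^{1/2}
\le C_1\|g\|_2 .
\]
\item $\big\|\sup_{n\in\N}|A_ng|\big\|_2\le C_2\|g\|_2$.
\item $A_ng$ converges almost everywhere.
\item $A_ng$ converges in $L^2(X)$.
\end{enumerate}
\end{thm}

The proof in \cite{LL} adapts the treatment of Bourgain's theorem by Quas and Wierdl \cite{QW}.
Its arithmetic input is the Weyl estimate of L\^e--Liu--Wooley \cite{LLW}, which gets past the
failure of ordinary differencing in degrees $\geq p$ by means of the large sieve and Vinogradov's
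mean value theorem. L\^e and Lott remove an $\varepsilon$ from that estimate, deduce bounds for
minor arcs, Gauss sums and oscillatory integrals, and use these to compare the averages with a
major arc model.

We simplify this in two ways. First, we replace all the exponential sum estimates by a single
statement, Theorem~\ref{thm:weyl}, and prove it from scratch by differencing. No $\varepsilon$
appears, so none has to be removed. Second, we do not approximate the averages by a model. We
only locate the scales at which their multipliers change, and this gives an exact formula for
$A_n$. There is then no need for major and minor arcs, Gauss sums, oscillatory integrals or error
terms.

Several ingredients are borrowed. The passage from a maximal inequality to an oscillation
inequality for monotone projections, and the division into small and large scales, are taken from
\cite{QW,LL} and go back to Bourgain; see also \cite{MSW}. The use of Frobenius to make all
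exponents coprime to $p$ is as in \cite{LL}, where it is credited to
Champagne--Ge--L\^e--Liu--Wooley \cite{CGLLW}. Measuring a monomial by the digit sum of its
exponent is standard in positive characteristic; see Bergelson--Leibman \cite{BL}. For qualitative
equidistribution theorems in this setting see \cite{BL,LLW,Ack,CGLLW}. Finally,
Appendix~\ref{app:isolate} uses, in a crude form, the fact that the analytic rank of multilinear
forms behaves well under sums and restrictions, which is due to Gowers--Wolf \cite{GW} and Lovett
\cite{Lov}. We prove what we need of all this.

\section{Notation}

\begin{itemize}
\item $\N=\{1,2,\ldots\}$. The symbol $\E$ denotes the average over a finite set, and
$\|\cdot\|_2$ is the norm of $L^2(X)$.
\item $G_n:=\{f\in\F_q[t]:\deg f<n\}$ for $n\in\Z$. This is an additive group. It has order $q^n$
when $n\ge0$, and it is $\{0\}$ when $n\le0$.
\item $e(z):=\exp(2\pi\mathrm{i}z/p)$ for $z\in\F_p$. A map is \emph{additive} if it is a
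homomorphism of additive groups. All our additive groups are $\F_p$-vector spaces, so an additive
map defined on a subgroup extends to the whole group.
\item For $\phi:\F_q[t]\to\F_p$ we put $m_n(\phi):=\E_{f\in G_n}e(\phi(f))$.
\item A nonzero $h\in\F_q[t]$ is a \emph{period of $\phi$ on $G_n$} if $\phi(f)=\phi(f')$ whenever
$f,f'\in G_n$ and $f\equiv f'\pmod h$. It is then also a period on each smaller $G_k$, and every
nonzero multiple of $h$ is a period on $G_n$.
\item For $\ba\in\F_q[t]^\ell$ we write $T_{\ba}:=T^{(1)}_{a_1}\cdots T^{(\ell)}_{a_\ell}$ and
$T_{\ba}g:=g\circ T_{\ba}$. Also $P:=(P_1,\ldots,P_\ell)$, so that $A_n=\E_{f\in G_n}T_{P(f)}$.
\item Constants implied by $\ll$ and $O(\cdot)$ depend only on $q$ and $R$.
\end{itemize}

\section{Sketch of proof}

On each joint eigenspace of the actions, $A_n$ is multiplication by $m_n(\phi)$ for some polynomial
phase $\phi$. Let $\tau_D$ be the last scale $n$ at which $\phi$ has a period of degree at most $D$
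on $G_n$. For $D\le n\le\tau_D$ the mean $m_n(\phi)$ is constant. For $n>\tau_D+D$ it is
exponentially small in $D$, by Theorem~\ref{thm:weyl}. So each increment $m_k(\phi)-m_{k+1}(\phi)$
can be charged to some $D$ for which it is exponentially small in $D$ and $k=\tau_D+i$ with
$0\le i\le D$. Summing the increments gives
\[
A_ng=A_Ng+\sum_{D\ge1}\sum_{i=0}^D\Pi_{D,n-i}\,w_{D,i}\qquad(1\le n\le N),
\]
where $\Pi_{D,n}$ projects onto the eigenspaces with $\tau_D\ge n$, and $w_{D,i}$ is exponentially
small in $D$. For fixed $D$ these projections decrease with $n$, and after $O(Dq^D)$ steps they
form a reverse martingale. Their maximal and oscillation norms are therefore $O(D)$, and the sum
over $D$ converges.

The idea behind Theorem~\ref{thm:weyl} can be seen when $p=2$ and $\phi(f)=\lambda(f^3)$ with
$\lambda$ additive. Differencing twice gives the form $B(x,y)=\lambda(xy^2+x^2y)$, whose two terms
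might cancel. However,
\[
B(tx,y)-B(x,t^2y)=\lambda\big((t-t^4)xy^2\big),
\]
and multiplication by $t$ or $t^2$ hardly changes $G_n$. Thus if $\phi$ has a large mean, so does
the single monomial on the right. This forces $\lambda$ to vanish on a long initial segment of an
ideal, and a generator of that ideal is a period of $\phi$.

\section{The oscillation inequality}

All of Theorem~\ref{thm:main} follows from its first assertion by a standard argument, which we
recall.

\begin{proof}[Proof of (2)--(4) assuming (1)]
Taking $n_1=1$ and $n_2=N$ gives $\|\max_{n\le N}|A_ng|\|_2\le(C_1+1)\|g\|_2$. Letting
$N\to\infty$ proves (2).

For (3), let $\omega:=\limsup_{n,n'\to\infty}|A_ng-A_{n'}g|$, which lies in $L^2$ by (2). Suppose
that $\|\omega\|_2>0$. Given $n_j$, the function $\max_{n_j\le n,n'\le N}|A_ng-A_{n'}g|$ increases
with $N$ to a limit which is at least $\omega$, and it is at most
$2\max_{n_j\le n<N}|A_ng-A_Ng|$. By monotone convergence there is $n_{j+1}>n_j$ with
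\[
\Big\|\max_{n_j\le n<n_{j+1}}|A_ng-A_{n_{j+1}}g|\Big\|_2\ge\|\omega\|_2/4 .
\]
Starting from $n_1=1$ and repeating this, we contradict (1) once $J$ is large. This proves (3), and
(4) follows by dominated convergence.
\end{proof}

From now on we fix $n_1<\cdots<n_J$ and put $N:=n_J$. For $F_1,\ldots,F_N\in L^2(X)$ let
\[
\|(F_n)\|_{\osc}:=\Bigg(\sum_{j=1}^{J-1}\Big\|\max_{n_j\le n<n_{j+1}}|F_n-F_{n_{j+1}}|\Big\|_2^2\Bigg)^{1/2}.
\]
This is a seminorm which vanishes on constant sequences. Our task is to show that
$\|(A_ng)\|_{\osc}\ll\|g\|_2$.

\section{Reduction to exponential sums}

Let $\Gamma$ be the subgroup of $\F_q[t]^\ell$ generated by $P(G_N)$. It is finite. Let
$\widehat\Gamma$ be the set of additive maps $\xi:\Gamma\to\F_p$, and put
$g_\xi:=\E_{\ba\in\Gamma}e(-\xi(\ba))T_{\ba}g$. Then
\[
g=\sum_{\xi\in\widehat\Gamma}g_\xi,\qquad T_{\ba}g_\xi=e(\xi(\ba))g_\xi\quad(\ba\in\Gamma),
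\]
and the $g_\xi$ are orthogonal because the operators $T_{\ba}$ are unitary. Given
$b:\widehat\Gamma\to\mathbb C$, we call $g\mapsto\sum_\xi b(\xi)g_\xi$ the operator with
\emph{multiplier} $b$. Its norm is at most $\max|b|$, and composing two such operators multiplies
their multipliers.

\begin{defn}
A \emph{phase} is a function $\phi(f)=\sum_{r=0}^R\lambda_r(f^r)$, where each
$\lambda_r:\F_q[t]\to\F_p$ is additive.
\end{defn}

Extend each $\xi$ additively to $\F_q[t]^\ell$ and put $\phi_\xi:=\xi\circ P$. This is a phase: if
$P(u)=\sum_r u^r\boldsymbol c_r$, take $\lambda_r(v)=\xi(v\boldsymbol c_r)$. For $n\le N$ the
operator $A_n$ has multiplier $m_n(\phi_\xi)$. We need just one fact about these sums, which is
proved in the appendices.

\begin{thm}[Weyl estimate]\label{thm:weyl}
There is $C\in\N$, depending only on $q$ and $R$, with the following property. If $\phi$ is a
phase, $n,s\in\N$ and $|m_n(\phi)|\ge q^{-s}$, then $\phi$ has a period of degree at most $Cs$ on
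$G_{n-Cs}$.
\end{thm}

For $D\in\N$ and $\xi\in\widehat\Gamma$ define
\[
\tau_D(\xi):=\max\{0\le n\le N:\ \phi_\xi\text{ has a period of degree at most $D$ on }G_n\}.
\]
The set is nonempty, since it contains $0$.

\begin{lem}\label{lem:jump}
Let $1\le k<N$ and suppose that $m_k(\phi_\xi)\neq m_{k+1}(\phi_\xi)$. Then there is $D\in\N$ such
that
\[
0\le k-\tau_D(\xi)\le D\qquad\text{and}\qquad|m_k(\phi_\xi)-m_{k+1}(\phi_\xi)|\le2q^{1-D/C}.
\]
\end{lem}

\begin{proof}
Choose $n\in\{k,k+1\}$ to maximize $|m_n(\phi_\xi)|$, and then $s\in\N$ with
$q^{-s}<|m_n(\phi_\xi)|\le q^{1-s}$. Put $D:=\min(k,Cs)$. The second inequality holds because
$s\ge D/C$. The bound $k-\tau_D(\xi)\le D$ is trivial if $D=k$, and follows from
Theorem~\ref{thm:weyl} if $D=Cs$. Finally, suppose that $\tau_D(\xi)>k$. Then $\phi_\xi$ has a
period $h$ on $G_{k+1}$ with $\deg h\le D\le k$. Both $G_k$ and $G_{k+1}$ are equidistributed among
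the residue classes modulo $h$, so $m_k(\phi_\xi)=m_{k+1}(\phi_\xi)$, a contradiction.
\end{proof}

\section{A monotone sequence of projections}

For $D\in\N$ and $n\in\Z$, let $\Pi_{D,n}$ be the orthogonal projection with multiplier
$\one_{\tau_D(\xi)\ge n}$. These projections decrease as $n$ increases. They equal the identity
for $n\le0$ and vanish for $n>N$.

\begin{prop}\label{prop:max}
For all $D\in\N$ and $w\in L^2(X)$ we have $\big\|\sup_{n\in\Z}|\Pi_{D,n}w|\big\|_2\ll D\|w\|_2$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) assuming Proposition~\ref{prop:max}]
For each pair $(\xi,k)$ as in Lemma~\ref{lem:jump}, choose one $D$ provided by that lemma, put
$i:=k-\tau_D(\xi)$, and define
\[
b_{D,i}(\xi):=m_k(\phi_\xi)-m_{k+1}(\phi_\xi).
\]
No value is assigned twice, since $\xi$, $D$ and $i$ determine $k$. Set all remaining values
$b_{D,i}(\xi)$ equal to zero. For $1\le n\le N$, telescoping gives
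\[
m_n(\phi_\xi)-m_N(\phi_\xi)=\sum_{k=n}^{N-1}\big(m_k(\phi_\xi)-m_{k+1}(\phi_\xi)\big)
=\sum_{D\ge1}\sum_{i=0}^D b_{D,i}(\xi)\one_{\tau_D(\xi)\ge n-i},
\]
with finitely many nonzero terms. Writing $w_{D,i}:=\sum_\xi b_{D,i}(\xi)g_\xi$, we obtain
\begin{equation}\label{eq:exact}
A_ng=A_Ng+\sum_{D\ge1}\sum_{i=0}^D\Pi_{D,n-i}\,w_{D,i},
\qquad\|w_{D,i}\|_2\le2q^{1-D/C}\|g\|_2 .
\end{equation}

Now fix $D$, $i$ and $w\in L^2(X)$, and let $v_j:=(\Pi_{D,n_j-i}-\Pi_{D,n_{j+1}-i})w$. These
functions are the images of $w$ under mutually orthogonal projections, so
$\sum_j\|v_j\|_2^2\le\|w\|_2^2$. For $n_j\le n<n_{j+1}$, a comparison of multipliers shows that
\[
\Pi_{D,n-i}w-\Pi_{D,n_{j+1}-i}w=\Pi_{D,n-i}v_j .
\]
Applying Proposition~\ref{prop:max} to each $v_j$ yields
$\|(\Pi_{D,n-i}w)\|_{\osc}\ll D\|w\|_2$. Hence, by \eqref{eq:exact},
\[
\|(A_ng)\|_{\osc}\ll\sum_{D\ge1}(D+1)Dq^{-D/C}\|g\|_2\ll\|g\|_2 .\qedhere
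\]
\end{proof}

We prove Proposition~\ref{prop:max} in the next two sections. Fix $D$ and abbreviate $\Pi_{D,n}$
to $\Pi_n$. Let $Q$ be the product of all monic polynomials of degree at most $D$, and put
$M:=\deg Q\le Dq^{D+1}$. The \emph{small scales} are those with $0\le n\le M$, and the
\emph{large scales} are those with $M<n\le N$. Other values of $n$ add nothing to the supremum.

\section{The small scales}

Here we use the Rademacher--Menshov argument. The $M+1$ functions
\[
\Pi_Mw,\quad(\Pi_{M-1}-\Pi_M)w,\quad\ldots,\quad(\Pi_0-\Pi_1)w
\]
are orthogonal, they add up to $w$, and their partial sums are the $\Pi_nw$ with $0\le n\le M$.
Append zeros so that the list has length $2^L$, where $L=\lceil\log_2(M+1)\rceil\ll D$. For
$0\le l\le L$, cut the list into consecutive blocks $I$ of length $2^l$, let $w_I$ be the sum over
the block $I$, and put $S_l:=(\sum_{|I|=2^l}|w_I|^2)^{1/2}$. Orthogonality gives
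$\|S_l\|_2=\|w\|_2$. Each partial sum is made up of at most one block of each length, so
\begin{equation}\label{eq:small}
\Big\|\max_{0\le n\le M}|\Pi_nw|\Big\|_2\le\sum_{l=0}^L\|S_l\|_2\ll D\|w\|_2 .
\end{equation}

\section{The large scales}

Let $M<n\le N$. We claim that
\begin{equation}\label{eq:period}
\tau_D(\xi)\ge n\quad\Longleftrightarrow\quad
\tau_D(\xi)\ge M\ \text{ and $Q$ is a period of $\phi_\xi$ on $G_n$}.
\end{equation}
The forward implication holds because every nonzero polynomial of degree at most $D$ divides $Q$.
Conversely, let $h$ be a period on $G_M$ with $\deg h\le D$, and let $f,f'\in G_n$ be congruent
modulo $h$. Replacing $f$ and $f'$ by their remainders modulo $Q$ does not change $\phi_\xi$.
These remainders lie in $G_M$ and are still congruent modulo $h$, so
$\phi_\xi(f)=\phi_\xi(f')$. This proves \eqref{eq:period}.

Let $H_n\subseteq\Gamma$ be the subgroup generated by the differences $P(f)-P(f')$ with
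$f,f'\in G_n$ and $f\equiv f'\pmod Q$, and put $E_n:=\E_{\ba\in H_n}T_{\ba}$. The multiplier of
$E_n$ is $1$ if $\xi$ vanishes on $H_n$, that is, if $Q$ is a period of $\phi_\xi$ on $G_n$, and
it is $0$ otherwise. Thus \eqref{eq:period} says that $\Pi_n=E_n\Pi_M$.

Doob's inequality \cite[Chapter~VII]{Doob} states that the conditional expectations of a function
$F$ with respect to a finite nested family of $\sigma$-algebras on a probability space have a
maximal function of $L^2$ norm at most $2\|F\|_{L^2}$. The groups $H_n$ increase with $n$, so
their cosets define such a family on $\Gamma$ with the uniform measure. For $v\in L^2(X)$ and
$x\in X$, take $F(\ba)=v(T_{\ba}x)$. This gives
\[
\E_{\ba\in\Gamma}\max_{M<n\le N}|E_nv(T_{\ba}x)|^2\le4\E_{\ba\in\Gamma}|v(T_{\ba}x)|^2 .
\]
Integrating over $x$ and taking $v=\Pi_Mw$, we get $\|\max_{M<n\le N}|\Pi_nw|\|_2\le2\|w\|_2$.
With \eqref{eq:small}, this proves Proposition~\ref{prop:max}. Only Theorem~\ref{thm:weyl} remains.

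\appendix

\section{Isolating a monomial}\label{app:isolate}

Call a function of $\bx=(x_1,\ldots,x_d)$ \emph{degenerate} if it is a sum of functions each of
which is independent of at least one $x_i$. Write $F\approx F'$ when $F-F'$ is degenerate. The
following form of Weyl differencing is well known.

\begin{lem}\label{lem:cs}
Let $V=V_1\times\cdots\times V_d$ be a product of finite abelian groups. Suppose that
$B:V\to\F_p$ is additive in each variable and that $F\approx B$. Then
$|\E_Ve(F)|^{2^d}\le\E_Ve(B)$.
\end{lem}

\begin{proof}
For any function $F$, the Cauchy--Schwarz inequality gives
\[
|\E e(F)|^2\le\E e\big(F(\ldots,x_i,\ldots)-F(\ldots,x_i',\ldots)\big),
\]
where $x_i'$ is an independent copy of $x_i$. Apply this for $i=1,\ldots,d$ in turn. A summand
independent of $x_i$ disappears at the $i$th step, while $B$ becomes
$B(x_1-x_1',\ldots,x_d-x_d')$, whose arguments are uniformly distributed on $V$.
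\end{proof}

Let $\K\subseteq\{1,\ldots,R\}$ be a set of integers coprime to $p$ with $\K\not\subseteq\{1\}$,
and consider a phase
\begin{equation}\label{eq:normal}
\phi(f)=\sum_{k\in\K}\lambda_k(f^k).
\end{equation}
Choose $r\in\K$ whose sum of base $p$ digits is largest, and call this sum $d$. Since $r$ can be
compared with an element of $\K$ that is not a power of $p$, we have $d\ge2$. Let $\mathcal E$ be
the set of $d$-tuples $\bsig$ of powers of $p$ in which no value occurs $p$ or more times and whose
sum $|\bsig|$ lies in $\K$. These are the base $p$ expansions, in every order, of the elements of
$\K$ with digit sum $d$. Each has smallest entry $1$, because $p\nmid|\bsig|$. Fix
$\brho\in\mathcal E$ with $|\brho|=r$ and $\rho_1=1$. We write
$\bx^{\bsig}=x_1^{\sigma_1}\cdots x_d^{\sigma_d}$.

\begin{prop}\label{prop:isolate}
There are a nonzero $c\in\F_q[t]$ and a positive integer $K\ll1$ with $\deg c\le K$ such that the
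following holds. If $n,s\in\N$ and $|m_n(\phi)|\ge q^{-s}$, then for all subgroups
$V_1,\ldots,V_d$ of $G_{n-K}$,
\begin{equation}\label{eq:bias}
\E_{\bx\in V_1\times\cdots\times V_d}e\big(\lambda_r(c\,\bx^{\brho})\big)\ge q^{-Ks}.
\end{equation}
\end{prop}

\begin{proof}
Let $k\in\K$ have base $p$ expansion $k=\sigma_1+\cdots+\sigma_{d'}$, so that $d'\le d$. Then
\[
(y+x_1+\cdots+x_d)^k=\prod_{j=1}^{d'}\big(y^{\sigma_j}+x_1^{\sigma_j}+\cdots+x_d^{\sigma_j}\big).
\]
A term of this product involves all of $x_1,\ldots,x_d$ only if $d'=d$ and each factor contributes
a different $x_i$. Hence, for each fixed $y$,
\begin{equation}\label{eq:expand}
\phi(y+x_1+\cdots+x_d)\approx\sum_{\bsig\in\mathcal E}\lambda_{|\bsig|}\big(\beta_{\bsig}\,\bx^{\bsig}\big),
\end{equation}
where $\beta_{\bsig}$ is the product of the factorials of the digits of $|\bsig|$. In particular
$\beta_{\bsig}\neq0$ in $\F_p$.

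Let $\bsig\in\mathcal E\setminus\{\brho\}$. As $\bsig$ and $\brho$ have the same smallest entry,
they are not proportional, so $\sigma_i\neq\sigma_1\rho_i$ for some $i$. The binomial
$z_1^{\sigma_i}-z_i^{\sigma_1}$ therefore vanishes at the point
$t^{\bsig}:=(t^{\sigma_1},\ldots,t^{\sigma_d})$ but not at $t^{\brho}$. Multiply together one such
binomial for each $\bsig\neq\brho$ and expand the product (which is $1$ if it is empty) as
\[
W(z_1,\ldots,z_d)=\sum_{\nu=1}^{\nu_0}\epsilon_\nu z_1^{k_{\nu,1}}\cdots z_d^{k_{\nu,d}},
\qquad\epsilon_\nu=\pm1 .
\]
Put $c:=\beta_{\brho}W(t^{\brho})\neq0$, and let $K$ be the largest of $2^d\nu_0$, $\deg c$ and
the exponents $k_{\nu,i}$. These data depend only on $p$, $\K$ and the choices just made, so
$K\ll1$.

For $\by\in G_n^{\nu_0}$ define
\[
F_{\by}(\bx):=\sum_{\nu=1}^{\nu_0}\epsilon_\nu\,
\phi\big(y_\nu+t^{k_{\nu,1}}x_1+\cdots+t^{k_{\nu,d}}x_d\big).
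\]
Substituting $t^{k_{\nu,i}}x_i$ for $x_i$ in \eqref{eq:expand} and summing over $\nu$, we find that
\[
F_{\by}(\bx)\approx\sum_{\bsig\in\mathcal E}\lambda_{|\bsig|}\big(\beta_{\bsig}W(t^{\bsig})\bx^{\bsig}\big)
=\lambda_r(c\,\bx^{\brho}).
\]
The right side is additive in each variable, since each $\rho_i$ is a power of $p$.

If $\bx\in V_1\times\cdots\times V_d$, then every $t^{k_{\nu,i}}x_i$ lies in $G_n$. So
$\E_{\by}e(F_{\by}(\bx))$ is a product of $\nu_0$ factors $m_n(\phi)$ or $\overline{m_n(\phi)}$,
and it does not depend on $\bx$. Averaging over $\bx$, we see that
$|\E_{\bx}e(F_{\by}(\bx))|\ge q^{-\nu_0s}$ for some $\by$. Lemma~\ref{lem:cs} now gives
\eqref{eq:bias}.
\end{proof}

\section{The Weyl estimate}

For the induction below we use a slightly stronger notion than periodicity.

\begin{defn}
Let $D\in\N$. A function $\phi:\F_q[t]\to\F_p$ is \emph{$D$-structured on $G_n$} if there is a
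nonzero $h$ with $\deg h\le D$ such that $\phi(f+hu)=\phi(f)$ for all $f\in G_n$ and
$u\in G_{n-D}$.
\end{defn}

In that case $hG_{n-D}$ is a subgroup of $G_n$ of index at most $q^D$, and $h$ is a period of
$\phi$ on $G_{n-D}$. The property persists when $D$ is increased, and it is automatic when
$D\ge n$. The sum of a $D$-structured and a $D'$-structured function is $(D+D')$-structured,
because $hh'G_{n-D-D'}$ lies in both $hG_{n-D}$ and $h'G_{n-D'}$.

\begin{prop}\label{prop:monomial}
Let $\phi$ and $r$ be as in Appendix~\ref{app:isolate}. If $n,s\in\N$ and $|m_n(\phi)|\ge q^{-s}$,
then $f\mapsto\lambda_r(f^r)$ is $O(s)$-structured on $G_n$.
\end{prop}

\begin{proof}
Take $c$ and $K$ from Proposition~\ref{prop:isolate}, and put
\[
n':=n-K,\qquad L:=Ks+d,\qquad D:=rK+2rL\ll s .
\]
We may assume that $n>D$, and then $n'>2rL$. We shall find a nonzero $h$ with $\deg h\le D$ such
that
\begin{equation}\label{eq:vanish}
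\lambda_r\text{ vanishes on }hG_{rn-D}.
\end{equation}
This is enough, since for $f\in G_n$ and $u\in G_{n-D}$ we have $f+hu\in G_n$ and so
\[
(f+hu)^r-f^r=hu\sum_{j=0}^{r-1}f^j(f+hu)^{r-1-j}\in hG_{rn-D}.
\]

Call a polynomial $v$ \emph{good} if $\lambda_r$ vanishes on $cvG_{n'}$. Let $V_2,\ldots,V_d$ be any
subgroups of $G_{n'}$ of order $q^L$, and take $V_1=G_{n'}$ in \eqref{eq:bias}. Recall that
$\rho_1=1$. By orthogonality in $x_1$, the left side of \eqref{eq:bias} is the proportion of
$(x_2,\ldots,x_d)$ for which $x_2^{\rho_2}\cdots x_d^{\rho_d}$ is good. The proportion with some
$x_i=0$ is at most $(d-1)q^{-L}<q^{-Ks}$. Therefore
\begin{equation}\label{eq:good}
x_2^{\rho_2}\cdots x_d^{\rho_d}\text{ is good for some nonzero }x_2\in V_2,\ldots,x_d\in V_d .
\end{equation}

First use \eqref{eq:good} with $V_i=G_L$. This gives nonzero $a_2,\ldots,a_d\in G_L$ such that
$a:=a_2^{\rho_2}\cdots a_d^{\rho_d}$ is good. Put $h:=ca$, so that $\deg h\le K+(r-1)L\le D$.

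Next, for each $1\le k\le n'-2L$, use \eqref{eq:good} with $V_i=a_it^kG_L\subseteq G_{n'}$. Since
$\rho_2+\cdots+\rho_d=r-1$, this gives a good polynomial $av_k$ with
\[
(r-1)k\le\deg v_k\le(r-1)(k+L-1).
\]
The same is true for $k=0$ with $v_0:=1$. Thus $\lambda_r$ vanishes on $hv_kG_{n'}$ for
$0\le k\le n'-2L$, and $\deg v_{k+1}-\deg v_k\le(r-1)L\le n'$. It follows that the intervals
$[\deg v_k,\deg v_k+n')$ cover $[0,Y)$, where
\[
Y:=(r-1)(n'-2L)+n'\ge rn-D .
\]
So for each $0\le j<Y$, some $v_kG_{n'}$ contains polynomials of degree $j$ with every possible
leading coefficient. By induction on the degree, every element of $G_Y$ is a sum of elements of
the groups $v_kG_{n'}$. Hence $\lambda_r$ vanishes on $hG_Y$, which proves \eqref{eq:vanish}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
It suffices to show that $\phi$ is $O(s)$-structured on $G_n$. The constant term of $\phi$ affects
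neither the hypothesis nor the conclusion, so we discard it. A term $\lambda(f^{p^jk})$ is an
additive function of $f^k$, by Frobenius. We may therefore assume that $\phi$ has the form
\eqref{eq:normal}, where $\K$ consists of integers coprime to $p$ and contains $1$. We induct on
$|\K|$. There are fewer than $R$ steps, so the implied constants may grow at each one.

If $\K=\{1\}$, then $\phi$ is additive and $m_n(\phi)\ne0$. So $\phi$ vanishes on $G_n$, and we may
take $h=1$.

Otherwise, Proposition~\ref{prop:monomial} gives $r\in\K\setminus\{1\}$ such that
$\psi(f):=\lambda_r(f^r)$ is $D$-structured on $G_n$ with $D\ll s$. Let $H=hG_{n-D}$ be the
corresponding subgroup. By Fourier expansion on $G_n/H$, the function $e(\psi)$ is, on $G_n$, a
linear combination of at most $q^D$ characters $e(\eta)$ with coefficients of modulus at most $1$.
Here each $\eta$ is additive and vanishes on $H$, and we extend it additively to $\F_q[t]$. Since
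$e(\phi)=e(\phi-\psi)e(\psi)$, one of these $\eta$ satisfies
\[
|m_n(\phi-\psi+\eta)|\ge q^{-s-D}.
\]
Absorbing $\eta$ into $\lambda_1$, we see that $\phi-\psi+\eta$ has the form \eqref{eq:normal} with
exponent set $\K\setminus\{r\}$. By induction it is $O(s)$-structured on $G_n$. So is $\psi-\eta$,
which is invariant under $H$ on $G_n$. Their sum is $\phi$, and the proof is complete.
\end{proof}

\begin{remark}
The argument also recovers the $\varepsilon$-free estimate for exponents coprime to $p$ from
\cite[Appendix~C]{LL}. Each $r\in\K\setminus\{1\}$ is removed at some stage of the induction with
$\lambda_r$ unchanged, so it satisfies \eqref{eq:vanish} for some $D\ll s$ and some nonzero $h$ of
degree at most $D$, unless $n\ll s$. The same then holds for $r=1$, because $\lambda_1$ is a
difference of structured functions. When
$\lambda_r(v)=\operatorname{Tr}_{\F_q/\F_p}\operatorname{res}(\alpha_rv)$ with
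$\alpha_r\in\F_q((1/t))$, condition \eqref{eq:vanish} says that
$\operatorname{ord}(h\alpha_r-a)<-rn+D$ for some $a\in\F_q[t]$. Differencing gives poor values for
the constants, but their size plays no part in Theorem~\ref{thm:main}.
\end{remark}

\begin{thebibliography}{CGLLW25}

\bibitem[Ack26]{Ack}
E.~Ackelsberg, \emph{A Weyl equidistribution theorem over function fields},
Arch. Math. \textbf{126} (2026), 257--266.

\bibitem[BL16]{BL}
V.~Bergelson and A.~Leibman, \emph{A Weyl-type equidistribution theorem in finite characteristic},
Adv. Math. \textbf{289} (2016), 928--950.

\bibitem[Bou88]{Bou88}
J.~Bourgain, \emph{On the maximal ergodic theorem for certain subsets of the integers},
Israel J. Math. \textbf{61} (1988), 39--72.

\bibitem[Bou89]{Bou89}
J.~Bourgain, \emph{Pointwise ergodic theorems for arithmetic sets},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{69} (1989), 5--45.

\bibitem[CGLLW25]{CGLLW}
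J.~Champagne, Z.~Ge, T.~H.~L\^e, Y.-R.~Liu and T.~D.~Wooley,
\emph{Equidistribution of polynomial sequences in function fields: resolution of a conjecture},
arXiv:2512.16118.

\bibitem[Doo53]{Doob}
J.~L.~Doob, \emph{Stochastic Processes}, Wiley, New York, 1953.

\bibitem[GW11]{GW}
W.~T.~Gowers and J.~Wolf, \emph{Linear forms and higher-degree uniformity for functions on
$\F_p^n$}, Geom. Funct. Anal. \textbf{21} (2011), 36--69.

\bibitem[LL26]{LL}
T.~H.~L\^e and A.~Lott, \emph{Bourgain's $L^2$ pointwise ergodic theorem over function fields},
arXiv:2605.28997.

\bibitem[LLW25]{LLW}
T.~H.~L\^e, Y.-R.~Liu and T.~D.~Wooley, \emph{Equidistribution of polynomial sequences in function
fields, with applications}, Adv. Math. (2025); arXiv:1311.0892.

\bibitem[Lov19]{Lov}
S.~Lovett, \emph{The analytic rank of tensors and its applications},
Discrete Anal. (2019); arXiv:1806.09179.

\bibitem[MSW22]{MSW}
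M.~Mirek, T.~Z.~Szarek and J.~Wright, \emph{Oscillation inequalities in ergodic theory and
analysis: one-parameter and multi-parameter perspectives},
Rev. Mat. Iberoam. \textbf{38} (2022), 2249--2284.

\bibitem[QW06]{QW}
A.~Quas and M.~Wierdl, \emph{Ergodic averages along the squares}, Appendix~B to V.~Bergelson,
\emph{Combinatorial and Diophantine applications of ergodic theory}, Handbook of Dynamical Systems,
Vol.~1B, Elsevier, 2006, 745--869.

\end{thebibliography}

\end{document}
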